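\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sect}[1]{\bigskip\bigskip{\bf #1}\nopagebreak}
\newcommand{\pp}[1]{\medskip{\bf #1}~}
\newcommand{\pf}{\smallskip{\em Proof.}~}

\begin{document}

\begin{center}
{\bf\Large ON THE INDEX OF SEAWEED LIE ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{{\em Keywords:} Seaweed subalgebras -- Index -- Kostant
cascade -- Contraction.

{\em Math. classification:} 17B05 -- 17B20.}

\bigskip

{\small {\sc R\'esum\'e.}~La majoration de Tauvel et Yu pour l'indice
d'une sous-alg\`ebre biparabolique est obtenue en une page, par une
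dilatation des vecteurs radiciels selon leur hauteur. Un argument de
parit\'e fournit ensuite l'\'egalit\'e, due \`a Joseph.}

\medskip

{\small {\sc Abstract.}~The upper bound of Tauvel and Yu [9] for the
index of a seaweed Lie algebra is proved in one page. Rescaling each root
vector according to its height makes the bracket of a positive and a
negative root vector tend to zero, and the rank of the limiting
alternating form can be read off its matrix. The proof uses no case
analysis and only one standard property of the highest root. In a last
section, not needed for the bound, a parity count gives an elementary
proof of Joseph's theorem [4] that the bound is an equality.}

\sect{1.~Notation and preliminaries}

\pp{1.1.}We work over an algebraically closed field $\Bbbk$ of
characteristic zero. For a finite-dimensional Lie algebra $\q$ and
$f\in\q^*$, let $\q^{(f)}$ be the kernel of the alternating form
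$\Phi_f(X,Y)=f([X,Y])$. The index $\chi(\q)$ is the least value of
$\dim\q^{(f)}$. The forms $f$ attaining it are called regular. They make
up a dense open subset of $\q^*$.

\pp{1.2.}Let $\g$ be a semisimple Lie algebra of rank $\ell$, with Cartan
subalgebra $\h$, root system $R$ and simple roots $\Pi$. Choose a basis
$H_1,\dots,H_\ell$ of $\h$ and a nonzero root vector $X_\alpha$ for each
$\alpha\in R$. When $\alpha+\beta$ is a root, we have
$[X_\alpha,X_\beta]=N_{\alpha,\beta}X_{\alpha+\beta}$ with
$N_{\alpha,\beta}\neq0$. For $P\subset R$, the span of the $X_\alpha$,
$\alpha\in P$, is written $\g^P$. We write $|\alpha|$ for the absolute
value of the height of a root $\alpha$.

For $S\subset\Pi$, let $R^S=R\cap\Z S$, and let $R^S_+$ and $R^S_-$ be its
sets of positive and negative roots. If $K\subset\Pi$ is nonempty and
connected, $\eps_K$ is the highest root of $R^K$. Its support is $K$, and
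by [1, chap.~VI, \S1, prop.~25],
\begin{equation}
\langle\alpha,\eps_K^\vee\rangle\in\{0,1\}\quad\text{for all }
\alpha\in R^K_+\setminus\{\eps_K\}.
\end{equation}

\pp{1.3.}Kostant's cascade $\K(S)$ is defined recursively. It is empty
when $S$ is empty. Otherwise it consists of the connected components $C$
of $S$ and, for each of them, the members of
$\K(\{\alpha\in C;\ \langle\alpha,\eps_C^\vee\rangle=0\})$. Put
$$
\E(S)=\{\eps_K;\ K\in\K(S)\}\subset R^S_+,
$$
and let $E_S$ be the span of $\E(S)$ in $\h^*$.

Our inductions will use the following notation. For $S\neq\emptyset$, pick
a component $C$ of $S$ and set
$$
\theta=\eps_C,\qquad
S'=\{\alpha\in S;\ \langle\alpha,\theta^\vee\rangle=0\}\subsetneq S.
$$
The other components of $S$ are components of $S'$, so
$\E(S)=\{\theta\}\cup\E(S')$. In particular the roots of $\E(S)$ are
pairwise orthogonal, and $\dim E_S=\card\E(S)=\card\K(S)$.

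\pp{1.4.}The next lemma is a form of the classical decomposition of
$\g^{R^S_+}$ into Heisenberg algebras ([3], [5]). We prove it directly.

\medskip

{\bf Lemma.}~{\em Let $\alpha\in R^S_+$. The number of $\beta\in R^S_+$
such that $\alpha+\beta\in\E(S)$ is $0$ if $\alpha\in\E(S)$, and $1$
otherwise.}

\pf We argue by induction on $\card S$. Write
$n(\gamma)=\langle\gamma,\theta^\vee\rangle$. By (1), $n$ takes the value
$2$ at $\theta$, and $0$ or $1$ at the other roots of $R^S_+$. As
$n\geqslant0$ on $S$, the roots of $R^S_+$ at which $n$ vanishes are those
of $R^{S'}_+$. Thus $\theta$ is the only root of $\E(S)$ with $n>0$.

If $n(\alpha)>0$, the condition on $\beta$ is therefore
$\alpha+\beta=\theta$. It has no solution for $\alpha=\theta$. For
$\alpha\neq\theta$ we have $n(\alpha)=1$, so
$\beta=\theta-\alpha=-s_\theta(\alpha)$ belongs to $R^S$, and it is
positive because $n(\beta)=1$.

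If $n(\alpha)=0$, then $\alpha+\beta\neq\theta$, since equality would give
$n(\beta)=2$, hence $\beta=\theta$. The condition on $\beta$ becomes
$\alpha+\beta\in\E(S')$. This forces $\beta\in R^{S'}_+$, and the
induction hypothesis applies. \qed

\sect{2.~Bounding the index}

\pp{2.1.}From now on $S$ and $T$ are arbitrary subsets of $\Pi$. Set
$$
P=R^S_+\cup R^T_-,\qquad \q=\g_{S,T}=\h\oplus\g^P,\qquad E_{S,T}=E_S+E_T.
$$
The Lie algebra $\q$ is the intersection of two parabolic subalgebras with
sum $\g$. Such intersections are called seaweed, biparabolic or special
subalgebras. They were introduced in [2] for type $A$ and in [6] in
general. We also set
$$
\E=\E(S)\cup(-\E(T)),\qquad m=\card\E=\card\K(S)+\card\K(T),\qquad
s=\dim E_{S,T},
$$
and we write $\q=\h\oplus\mathfrak u\oplus\mathfrak v$, where
$\mathfrak u=\g^{\E}$ and $\mathfrak v=\g^{P\setminus\E}$.

Call two roots of $P$ {\em partners} if they have the same sign and their
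sum lies in $\E$. By 1.4, applied to $S$ and to $T$, a root of $\E$ has no
partner, while a root of $P\setminus\E$ has exactly one. The relation
being symmetric, that partner is again in $P\setminus\E$.

\pp{2.2.~Theorem}(Tauvel and Yu [9, 3.9]). {\em For all subsets $S,T$ of
$\Pi$,
$$
\chi(\g_{S,T})\leqslant\rk\g+\card\K(S)+\card\K(T)-2\dim E_{S,T}.
$$}

\pf For $t\in\Bbbk\setminus\{0\}$, define $f_t\in\q^*$ by
$$
f_t(X_\eps)=t^{-|\eps|}\quad(\eps\in\E),\qquad
f_t(\h\oplus\mathfrak v)=0.
$$
Let $\sigma_t$ be the linear bijection of $\q$ which fixes $\h$ pointwise
and multiplies $X_\alpha$ by $t^{|\alpha|}$. The alternating form
$$
B_t(X,Y)=f_t([\sigma_tX,\sigma_tY])
$$
has the same rank as $\Phi_{f_t}$. Up to antisymmetry, the only entries of
its matrix that can be nonzero are
\begin{align*}
B_t(H_i,X_\eps)&=\eps(H_i) &&(\eps\in\E),\\
B_t(X_\alpha,X_\beta)&=N_{\alpha,\beta}\,
t^{|\alpha|+|\beta|-|\alpha+\beta|}
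&&(\alpha,\beta\in P,\ \alpha+\beta\in\E).
\end{align*}
The exponent $|\alpha|+|\beta|-|\alpha+\beta|$ is zero when $\alpha$ and
$\beta$ have the same sign, and is a positive integer otherwise. Hence
$B_t$ is polynomial in $t$, and its value $B_0$ at $t=0$ satisfies
$B_0(X_\alpha,X_\beta)\neq0$ exactly when $\alpha$ and $\beta$ are
partners. By 2.1, the matrix of $B_0$ on
$\h\oplus\mathfrak u\oplus\mathfrak v$ is
\begin{equation}
\begin{pmatrix}0&A&0\\-{}^{t}\!A&0&0\\0&0&M\end{pmatrix},
\qquad A=\big(\eps(H_i)\big)_{1\leqslant i\leqslant\ell,\ \eps\in\E},
\end{equation}
where $M$ has exactly one nonzero entry in each row and each column. So
$M$ is invertible. The $\ell\times m$ matrix $A$ has rank $s$, because
$\E$ spans $E_{S,T}$. The kernel of $B_0$ thus has dimension
$(\ell-s)+(m-s)$.

A minor of $B_t$ which is nonzero at $t=0$ vanishes for only finitely many
$t$. Consequently, for all but finitely many $t\neq0$,
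$$
\chi(\q)\leqslant\dim\q^{(f_t)}=\dim\ker B_t\leqslant\dim\ker B_0
=\ell+m-2s.\qquad\qed
$$

\pp{2.3.~Remark.}Linear forms supported on $\E$, the splitting
$\h\oplus\mathfrak u\oplus\mathfrak v$ and the block $A$ all come from
[9]. In that paper the pairs of roots of opposite signs with sum in $\E$
are sorted into four families and located in the cascades. The rank of
$\Phi_f$ is then bounded by comparing monomials in its exterior powers
[9, 3.4--3.8]. The new step above is the weighting by $|\alpha|$, which
discards all these pairs at once, so that nothing need be known about
them.

The rescaling contracts $\q$ to the solvable algebra
$\h\ltimes(\g^{R^S_+}\times\g^{R^T_-})$, in which the two nilpotent
factors commute. That a contraction cannot lower the index is a standard
principle (see for instance [8]).

\pp{2.4.~Corollary.}{\em We have $\chi(\g_{S,T})\leqslant\rk\g$, with
equality if and only if $S=T$.}

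\pf The bound in 2.2 equals $\ell-(s-\dim E_S)-(s-\dim E_T)$. It is at
most $\ell$, and equals $\ell$ only if $E_S=E_T$. In that case $S=T$,
since $S$ is the union of the supports of the elements of $E_S$, and
likewise for $T$. Conversely, $\g_{S,S}$ is reductive of rank $\ell$, so
its index is $\ell$. \qed

\medskip

{\bf Remark.}~Every seaweed subalgebra is conjugate to some $\g_{S,T}$
[9, 2.3]. The corollary is therefore Panyushev's conjecture from [6],
first proved by this same deduction in [9, 3.11].

\sect{3.~The bound is attained}

\pp{3.1.}Equality in 2.2 was conjectured in [9, 4.7] and established by
Joseph [4, section 8] in his study of semi-invariants. We derive it from
the matrix (2) and the following lemma. Let $\Lambda$ be the subgroup of
$\h^*$ generated by $\E$.

\medskip

{\bf Lemma.}~{\em There is a homomorphism $p:\Lambda\to\Z/2\Z$ such that
$p(\eps)=1$ for every $\eps\in\E$.}

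\pf Define a quadratic form on $\Z\Pi$ by
$$
\nu\Big(\sum_{\alpha\in\Pi}n_\alpha\alpha\Big)
=\sum_{\alpha\in\Pi}n_\alpha^2-\sum_{\{\alpha,\beta\}}n_\alpha n_\beta,
$$
where $\{\alpha,\beta\}$ runs over the {\em single} edges of the Dynkin
diagram. Put $b(x,y)=\nu(x+y)-\nu(x)-\nu(y)$. With $C,\theta,S'$ as in
1.3, we claim that
\begin{equation}
\nu(\theta)\text{ is odd, and }b(\theta,\alpha)\text{ is even for all }
\alpha\in S'.
\end{equation}
For $\alpha\in S\setminus C$ we have $b(\theta,\alpha)=0$, so only the
roots $\alpha\in C\cap S'$ matter. If $C$ is simply laced, the restriction
of $b$ to $\Z C$ is the invariant scalar product giving the roots square
length $2$. Then $\nu(\theta)=1$ and $b(\theta,\alpha)=0$. Otherwise
$\theta$ is congruent modulo $2\Z C$ to a simple root $\gamma$. In the
numbering of the tables of [1]:
$$
\begin{array}{c|c|c|c}
C&\theta&\gamma&\text{joined to $\gamma$ by a single edge}\\ \hline
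B_k\ (k\geqslant3)&\alpha_1+2\alpha_2+\dots+2\alpha_k&\alpha_1&\alpha_2\\
C_k\ (k\geqslant2)&2\alpha_1+\dots+2\alpha_{k-1}+\alpha_k&\alpha_k&
\text{none}\\
F_4&2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4&\alpha_2&\alpha_1\\
G_2&3\alpha_1+2\alpha_2&\alpha_1&\text{none}
\end{array}
$$
Modulo $2$ we have $\nu(\theta)\equiv\nu(\gamma)=1$ and
$b(\theta,\alpha)\equiv b(\gamma,\alpha)$. For $\alpha\in C$, the latter
is odd only when $\alpha$ appears in the last column. In both cases
$\theta$ is the fundamental weight of $R^C$ attached to that root, so
$\alpha\notin S'$. This proves (3).

By (3), $\nu(a\theta+y)\equiv a+\nu(y)\pmod 2$ for $a\in\Z$ and
$y\in\Z S'$. By induction, for all integers $a_\eps$,
$$
\nu\Big(\sum_{\eps\in\E(S)}a_\eps\eps\Big)\equiv
\sum_{\eps\in\E(S)}a_\eps\pmod 2,
$$
and the same holds for $T$. An integral relation
$\sum_{\eps\in\E}a_\eps\eps=0$ reads
$$
\sum_{\eps\in\E(S)}a_\eps\eps=\sum_{\eps\in\E(T)}a_{-\eps}\eps.
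$$
Applying $\nu$ to both sides shows that $\sum_{\eps\in\E}a_\eps$ is even.
Hence the sum of the coefficients modulo $2$ is well defined on
$\Lambda$. \qed

\pp{3.2.}Let $\mathfrak k\subset\h$ be the common kernel of the roots of
$\E$, and let $\h'$ be its orthogonal in $\h$ for the Killing form. This
form is positive definite on the rational span of the coroots, so
$\h=\mathfrak k\oplus\h'$. We have $\dim\mathfrak k=\ell-s$, and
$[X_\alpha,X_{-\alpha}]\in\h'$ for every root $\alpha\in E_{S,T}$. Put
$\mathfrak w=\h'\oplus\mathfrak v$.

\medskip

{\bf Lemma.}~{\em Some regular element of $\q^*$ vanishes on
$\mathfrak w$.}

\pf Let $W\subset\q^*$ be the annihilator of $\mathfrak w$. It contains
every $f_t$. By (2), $\ker B_0\subset\mathfrak k\oplus\mathfrak u$, so the
map $Y\mapsto B_t(Y,\cdot)$ from $\mathfrak w$ to $\q^*$ is injective for
$t=0$. It is then injective for some $t\neq0$. Since
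$\sigma_t(\mathfrak w)=\mathfrak w$, the form $f=f_t$ satisfies
$\q^{(f)}\cap\mathfrak w=0$. Passing to annihilators gives
$\q.f+W=\q^*$, where the dot denotes the coadjoint action.

Let $Q$ be the connected algebraic subgroup of the adjoint group of $\g$
with Lie algebra $\q$. The action map $Q\times W\to\q^*$ has a surjective
differential at $(1,f)$, so it is dominant. The set of regular elements is
open, nonempty and $Q$-stable. Hence it meets $W$. \qed

\pp{3.3.~Theorem}(Joseph [4]). {\em The inequality of {\em 2.2} is an
equality.}

\pf Take a regular $f\in\q^*$ vanishing on $\mathfrak w$, and $p$ as in
3.1. For $i\in\Z/2\Z$, let
$P_i=\{\alpha\in P\cap\Lambda;\ p(\alpha)=i\}$. Then $\E\subset P_1$.
Since the sum of two partners lies in $\E$, taking partners is a bijection
from $P_0$ onto $P_1\setminus\E$. Thus $\card P_1-\card P_0=m$. Set
$$
\mathfrak z=\h\oplus\g^{P_0}\oplus\g^{P_1},\qquad
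\mathfrak a=\mathfrak k\oplus\g^{P_1}\subset\mathfrak z.
$$
We have $\q=\mathfrak z\oplus\g^{P\setminus\Lambda}$ and
$$
[\mathfrak z,\g^{P\setminus\Lambda}]\subset\g^{P\setminus\Lambda}
\subset\mathfrak w,\qquad
[\mathfrak a,\mathfrak a]\subset\h'\oplus\g^{P_0}\subset\mathfrak w.
$$
The first inclusion shows that $\q^{(f)}$ contains the kernel of the
restriction of $\Phi_f$ to $\mathfrak z$. The second shows that
$\mathfrak a$ is totally isotropic, so this kernel has dimension at least
$2\dim\mathfrak a-\dim\mathfrak z$. Therefore
\begin{align*}
\chi(\q)=\dim\q^{(f)}
&\geqslant2(\ell-s+\card P_1)-(\ell+\card P_0+\card P_1)\\
&=\ell+m-2s.
\end{align*}
Together with 2.2, this proves the theorem. \qed

\pp{3.4.~Remarks.}1) By 3.3 and the proof of 2.2, the explicit form $f_t$
is regular for all but finitely many $t\neq0$.

2) A $\Z/2\Z$-grading attached to a single cascade is studied by Panyushev
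in [7]. Lemma 3.1 is needed in order to treat two cascades together. The
transversality argument in 3.2 is standard. For slices of the coadjoint
action of seaweed algebras, see [10].

\sect{Bibliography}

\medskip

[1]~{\sc Bourbaki N.}, {\em Groupes et alg\`ebres de Lie}, chap.~4, 5, 6,
Masson, 1981.

[2]~{\sc Dergachev V., Kirillov A.}, Index of Lie algebras of seaweed
type, {\em J. Lie Theory}, 10, 2000, p.~331--343.

[3]~{\sc Joseph A.}, A preparation theorem for the prime spectrum of a
semisimple Lie algebra, {\em J. Algebra}, 48, 1977, p.~241--289.

[4]~{\sc Joseph A.}, On semi-invariants and index for biparabolic
(seaweed) algebras, I, {\em J. Algebra}, 305, 2006, p.~487--515.

[5]~{\sc Kostant B.}, The cascade of orthogonal roots and the coadjoint
structure of the nilradical of a Borel subgroup of a semisimple Lie group,
{\em Moscow Math. J.}, 12, 2012, p.~605--620.

[6]~{\sc Panyushev D.}, Inductive formulas for the index of seaweed Lie
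algebras, {\em Moscow Math. J.}, 1, 2001, p.~221--241.

[7]~{\sc Panyushev D.}, Combinatorial and geometric constructions
associated with the Kostant cascade, arXiv:2205.09994.

[8]~{\sc Panyushev D., Yakimova O.}, Compatible Poisson brackets
associated with 2-splittings and Poisson commutative subalgebras of
$\mathcal S(\g)$, arXiv:2009.05271.

[9]~{\sc Tauvel P., Yu R.W.T.}, Sur l'indice de certaines alg\`ebres de
Lie, {\em Ann. Inst. Fourier}, 54, 2004, p.~1793--1810. Paragraph numbers
refer to arXiv:math/0311104.

[10]~{\sc Tauvel P., Yu R.W.T.}, Affine slice for the coadjoint action of
a class of biparabolic subalgebras of a semisimple Lie algebra,
arXiv:1105.1592.

\end{document}
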